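# Sylvester's sums in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sylvester's double-sum formula expresses the subresultants of two univariate polynomials as sums over subsets of their roots. D'Andrea, Hong, Krick and Szanto left open its extension to multivariate subresultants. We prove such an extension for $n+1$ polynomials in $n$ variables, for all degrees and all orders, in every characteristic. The double sum becomes an $(n+1)$-fold sum and the binomial coefficient becomes a multinomial coefficient. We also give a version that allows multiple and common roots, and we evaluate the sums attached to complete degrees beyond the subresultant range.

## 1. Introduction

Let $f,g$ be monic univariate polynomials of degrees $m,m'$ with simple roots $\mathcal A,\mathcal B$. Put $R(X,Y)=\prod_{x\in X,y\in Y}(x-y)$. Sylvester [1] introduced

$$
\operatorname{Sylv}^{p,q}=\sum_{\substack{\mathcal A'\subset \mathcal A,\ |\mathcal A'|=p\\ \mathcal B'\subset \mathcal B,\ |\mathcal B'|=q}}
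R(x,\mathcal A')R(x,\mathcal B')\,
\frac{R(\mathcal A',\mathcal B')\,R(\mathcal A\setminus \mathcal A',\mathcal B\setminus \mathcal B')}{R(\mathcal A',\mathcal A\setminus \mathcal A')\,R(\mathcal B',\mathcal B\setminus \mathcal B')}.
$$

For $k=p+q<\min(m,m')$, and for $k=\min(m,m')$ if $m\ne m'$, he proved

$$
\operatorname{Sylv}^{p,q}=(-1)^{p(m-k)}\binom kp\operatorname{Sres}_k(f,g). \tag{1}
$$

This is the main theorem of D'Andrea, Hong, Krick and Szanto [3]. Other proofs are in [2, 5, 6, 7].

### Best previous results

* In one variable, D'Andrea, Hong, Krick and Szanto [4] evaluated $\operatorname{Sylv}^{p,q}$ for all $p,q$. Beyond the range of (1) there is a range where it vanishes, and then a range where it is given by Bézout cofactors of subresultants.
* In one variable, multiple roots were treated by D'Andrea, Krick, Szanto and Valdettaro [8] for single sums, and by Roy and Szpirglas [9] for double sums. The "multivariate" sums of [7, 9] have extra auxiliary variables, but still concern two univariate polynomials.
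* In several variables, D'Andrea, Krick and Szanto [12, 13] expressed Chardin's subresultants [10] as quotients of two determinants, using the roots of one fixed subsystem of $n$ equations. Multiplicities are allowed in [13].

The introduction of [3] names the multivariate generalization of Sylvester's single and double sums as a subject of ongoing research. To my knowledge, no multivariate analogue of (1) has been given.

### What is new

Given $f_0,\dots,f_n$ in $n$ variables, let $Z_i$ be the set of common roots of all the polynomials except $f_i$. We sum over all choices of $p_i$ points from each $Z_i$.

* **Theorem 1** extends (1) to every $n$, with explicit weights and exact signs.
* **Theorem 2** expresses each multivariate subresultant as an $(n+1)$-fold sum, allowing arbitrary multiplicities and common roots. Its case $n=1$ is the confluent version of (1) in [9]. Its single-sum case is the Laplace expansion of the formulas in [12, 13].
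* **Theorem 3** extends the vanishing and cofactor formulas of [4] to every $n$. A new feature is the $n$-th power of a subresultant.

The lemmas of Section 4 belong to the classical theory of residues and resultants, and I claim no novelty for them. The proof of Theorem 2 extends the matrix method of [3]. The use of generating variables comes from [4].

## 2. Notation and background

Let $K$ be an algebraically closed field, $n\ge1$, and $P=K[x_1,\dots,x_n]$. Let $P_t$ be the space of polynomials of degree at most $t$, with $P_t=0$ for $t<0$. We identify $P_t$ with the forms of degree $t$ in $x_0,\dots,x_n$. Let $\mathrm{Mon}_t$ be its monomial basis, in decreasing lexicographic order for $x_0>\dots>x_n$.

Fix $d_0,\dots,d_n\ge1$ and $f_i\in P_{d_i}$. Let $F_i$ be the corresponding form of degree $d_i$, and let $\bar f_i=F_i(0,x_1,\dots,x_n)$. Put

$$
\rho=\sum_i(d_i-1),\qquad d=\min_i d_i,\qquad D_i=\prod_{j\ne i}d_j,\qquad N=\sum_iD_i,
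$$

$$
I_t=\sum_jf_jP_{t-d_j},\qquad I_{i,t}=\sum_{j\ne i}f_jP_{t-d_j},\qquad Q_i=P/(f_j:j\ne i).
$$

Let $h$ and $h_i$ be the Hilbert functions of complete intersections in $x_0,\dots,x_n$ of degrees $(d_j)_j$ and $(d_j)_{j\ne i}$. Counting monomials gives, for every integer $t$,

$$
h(t)=h(\rho-t)=h_i(t)-h_i(t-d_i),\qquad h_i(t-d_i)+h_i(\rho-t)=D_i. \tag{2}
$$

For $p\in\mathbb Z^{n+1}$ with $|p|:=\sum p_i=k$, we write $\binom kp$ for the integer $k!/(p_0!\cdots p_n!)$. It is zero by convention if some $p_i<0$.

### Resultants

Let $\operatorname{Res}$ be the resultant of $F_0,\dots,F_n$, normalized to be $1$ at the *monomial system* $F_i=x_i^{d_i}$. It is absolutely irreducible and has degree $D_i$ in the coefficients of $F_i$ [14]. Let $r_i$ be the resultant of the $\bar f_j$, $j\ne i$. We use two standard facts about complete intersections (see [15, 19]).

**(C1)** Suppose $\operatorname{Res}\ne0$. Then $\dim P_t/I_t=h(t)$, and multiplication

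$$P_t/I_t\times P_{\rho-t}/I_{\rho-t}\to P_\rho/I_\rho$$

is a perfect pairing. If $F_j=\sum_{l=0}^nF_{jl}x_l$ with $F_{jl}$ forms of degree $d_j-1$, then $\det(F_{jl})$ spans the line $P_\rho/I_\rho$.

**(C2)** Suppose $r_i\ne0$. Then $\dim Q_i=D_i$, and $P_t/I_{i,t}$ has dimension $h_i(t)$ and embeds in $Q_i$. Let $E_i$ be a monomial basis of $P/(\bar f_j:j\ne i)$. Then $E_i$ is a basis of $Q_i$, and its sublist $E_i^{\le t}$ of monomials of degree at most $t$ is a basis of $P_t/I_{i,t}$.

### Subresultants

Let $G$ be a list of at most $n+1$ forms, and let $h_G$ be the Hilbert function of a complete intersection of the same degrees. Let $S$ be a list of $h_G(t)$ elements of $P_t$. Chardin's subresultant $\Delta_G^t(S)$ is the determinant of the degree $t$ part of the Koszul complex of $G$, in monomial bases, with $S$ adjoined as extra columns of the last map. It is usually considered for monomial $S$, and it is alternating and multilinear in $S$.

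We use the following properties [10] (see also [11]).

* It is an integer polynomial in the coefficients of $G$ and $S$. It depends on $S$ only modulo the ideal $(G)$.
* It is nonzero exactly when $S$ spans the degree $t$ part of $K[x_0,\dots,x_n]/(G)$.
* It has degree $h_{G\setminus G_j}(t-\deg G_j)$ in the coefficients of $G_j$.

If $G$ has at most $n$ members and $H$ is a form of degree $c$, then

$$
\Delta^t_{G,H}(S)\,\Delta_G^{t-c}(A)=\pm\Delta_G^t(S,HA) \tag{3}
$$

for lists $S\subset P_t$ and $A\subset P_{t-c}$ of lengths $h_{G,H}(t)$ and $h_G(t-c)$. Indeed, the Koszul complex of $(G,H)$ is the mapping cone of multiplication by $H$ on the Koszul complex of $G$. For generic forms, (3) is therefore the multiplicativity of determinants of complexes [14, Appendix A]. It is a polynomial identity, so it holds for all forms.

Write $\Delta^t$ for the subresultant of $(F_0,\dots,F_n)$, and $\Delta_i^t$ for that of $(F_j)_{j\ne i}$. We fix the sign of $\Delta^t$ as follows. At the monomial system, it equals $1$ on the sublist of $\mathrm{Mon}_t$ consisting of the *reduced* monomials, those divisible by no $x_i^{d_i}$. Then

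$$
\Delta^t(\varnothing)=\operatorname{Res}\quad(t>\rho),\qquad\qquad \Delta^t(\mathrm{Mon}_t)=1\quad(t<d).
$$

For $k=h(t)$ and $S=(S_1,\dots,S_{k+1})\subset P_t$, the *subresultant polynomial* is

$$
\Delta^t(S;x)=\sum_{a=1}^{k+1}(-1)^{k+1-a}\,\Delta^t(S\setminus S_a)\,S_a(x)\ \in I_t.
$$

## 3. Results

### 3.1 The multivariate Sylvester formula

Call the system *simple* if $\operatorname{Res}\ne0$, all $r_i\ne0$, and all $Q_i$ are reduced. Generic systems are simple. For a simple system, the sets

$$
Z_i=\{z\in K^n: f_j(z)=0\text{ for all }j\ne i\}
$$

are disjoint and $|Z_i|=D_i$. Let $Z$ be their union. A subset $Y\subset Z$ has *type* $p=(p_0,\dots,p_n)$ if $|Y\cap Z_i|=p_i$ for all $i$. Put

$$
J=\det\big(f_j,\ \partial_1f_j,\ \dots,\ \partial_nf_j\big)_{0\le j\le n}.
$$

If $\operatorname{Jac}_i$ is the Jacobian determinant of $(f_j)_{j\ne i}$, then

$$
J(z)=(-1)^if_i(z)\operatorname{Jac}_i(z)\ne0\qquad(z\in Z_i). \tag{4}
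$$

Write $V_S(Y)=\det(S_a(y_b))$ for the generalized Vandermonde determinant, and let $\varepsilon_\ell=(-1)^{\ell(\ell-1)/2}$.

**Definition.** For lists $S,T$ of $\ell$ polynomials and $|p|=\ell$, the *Sylvester sum* is

$$
\operatorname{Syl}^p(S,T)=\varepsilon_\ell\operatorname{Res}\sum_{Y\text{ of type }p}\frac{V_S(Y)\,V_T(Y)}{\prod_{y\in Y}J(y)}.
$$

If $S$ has $\ell+1$ members, define $\operatorname{Syl}^p(S,T;x)$ by replacing $V_S(Y)$ with $V_S(Y,x)$. The terms do not depend on the ordering of $Y$.

**Theorem 1.** *Let the system be simple. Let $s+t=\rho$ and $|p|=k=h(t)$. For lists $S\subset P_t$ and $T\subset P_s$ of length $k$,*

$$
\operatorname{Syl}^p(S,T)=\binom kp\,\Delta^t(S)\,\Delta^s(T).
$$

*If $S$ has length $k+1$, then $\operatorname{Syl}^p(S,T;x)=\binom kp\Delta^t(S;x)\Delta^s(T)$. In particular, for $t>\rho-d$,*

$$
\boxed{\ \operatorname{Syl}^p(S,\mathrm{Mon}_s;x)=\frac{k!}{p_0!\cdots p_n!}\ \Delta^t(S;x).\ } \tag{5}
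$$

*The sums with $S\subset P_t$, $T\subset P_s$ and $|p|>h(t)$ are zero.*

**The case $n=1$.** Take $f_0=g$ and $f_1=f$, monic and coprime. Then $Z_0=\mathcal A$, $Z_1=\mathcal B$, $\operatorname{Res}=R(\mathcal A,\mathcal B)$ and $J=gf'-fg'$. Let $S=(1,\dots,x^k)$ and $T=(1,\dots,x^{k-1})$. For $Y$ of type $(p,q)$,

$$
V_S(Y,x)=V_T(Y)R(x,Y),\qquad \prod_{y\in Y}J(y)=(-1)^q\varepsilon_kV_T(Y)^2R(Y,Z\setminus Y).
$$

Cancelling common factors gives, term by term,

$$\operatorname{Syl}^{(p,q)}(S,T;x)=(-1)^{q(m-k)}\operatorname{Sylv}^{p,q}.$$

For $k$ as in (1) and $t=m+m'-k-1$, our normalization gives $\Delta^t(S;x)=(-1)^{k(m-k)}\operatorname{Sres}_k(f,g)$. So (5) is exactly (1).

**Example.** Over $\mathbb C$, take $f_0=5-x^2-y^2$, $f_1=x^2-1$, $f_2=y^2-1$. The three root sets are $(\pm1,\pm1)$, $(\pm2,\pm1)$ and $(\pm1,\pm2)$. Here $J=12xy$ and $\operatorname{Res}=81$. Take $S=(x,y,xy)$ and $T=(1,x,y)$, so that $\Delta^2(S)=3$. The sum of type $(3,0,0)$ has four terms, each equal to $3/4$. The sum of type $(1,1,1)$ has 64 terms and equals $3!\cdot3=18$.

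### 3.2 Multiple roots and common roots

Now assume only that all $r_i\ne0$. This can be arranged by a projective change of coordinates whenever every $n$ of the hypersurfaces meet in finitely many points. We allow $\operatorname{Res}=0$.

Let $Z_i$ be any ordered basis of the dual space $Q_i^*$. For simple roots one takes the evaluations at the roots. At a multiple root one takes a basis of the local dual space, consisting of differential functionals at that root. Let $Z$ be the concatenation of the lists $Z_i$. For a sublist $Y$, put $V_S(Y)=\det(y_b(S_a))$, and let $\operatorname{sg}(Y)$ be the sign of the shuffle that moves $Y$ to the front of $Z$.

For $b\in P$, let $[b]_i\in K^N$ be the row with entries $z(b)$ in the block $Z_i$ and zeros elsewhere. Fix $t\ge0$, put $k=h(t)$, and choose $E_i$ as in (C2). Let $\Omega$ be the matrix with the following rows:

1. $[f_0b]_0$, for $b\in E_0^{\le t-d_0}$;
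2. $[b]_i-[b]_0$, for $1\le i\le n$ and $b\in E_i^{\le t}$;
3. $[b]_i$, for $0\le i\le n$ and $b\in E_i$ of degree greater than $t$.

By (2), $\Omega$ has $N-k$ rows. Let $\Omega(Z\setminus Y)$ be its minor on the columns outside $Y$. Finally, put

$$
\kappa=\Delta_0^t(E_0^{\le t})\big/\Delta_0^{t-d_0}(E_0^{\le t-d_0})\ \ne0.
$$

**Theorem 2.** *For every list $S\subset P_t$ of length $k$ and every $p$ with $|p|=k$,*

$$
\binom kp\Delta^t(S)=\pm\kappa\sum_{Y\text{ of type }p}\operatorname{sg}(Y)\,\frac{V_S(Y)\ \Omega(Z\setminus Y)}{V_{E_0}(Z_0)\cdots V_{E_n}(Z_n)}.
$$

*The sign is independent of $S$ and $p$. For $S$ of length $k+1$, the same identity holds with $\Delta^t(S;x)$ and $V_S(Y,x)$.*

Unlike Theorem 1, this formula has no second factor $\Delta^s(T)$ at any order.

For monic $f,g$ in one variable and $k$ as in (1), we have $\kappa=\pm1$ and there are no rows of the third kind. The rows are $\pm([b]_1-[b]_0)$, where $b$ runs through monic polynomials of degrees $0,\dots,t$. So $\Omega(Z\setminus Y)$ is, up to sign, the confluent Vandermonde determinant of the unchosen roots. This is the form of (1) proved in [9].

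### 3.3 Beyond the subresultant range

Let the system be simple again. Fix $0\le t\le\rho+1$ and put $s=\rho-t$. Let $B\subset P_t$ be a list that restricts to a basis of $P_t|_Z$, the space of functions on $Z$ induced by $P_t$. For $n=1$ one can take $B=(1,\dots,x^t)$, and then $\operatorname{Syl}^{(p,q)}((B,x^{t+1}),B;x)=\pm\operatorname{Sylv}^{p,q}$ for $p+q=t+1$.

For $t>\rho-d$ we need a constant that records the choice of $B$. Choose lists $S\subset P_t$ and $A_i\subset P_{t-d_i}$ giving bases of $P_t/I_t$ and $P_{t-d_i}/I_{i,t-d_i}$. We show below that $B^\circ=(S,f_0A_0,\dots,f_nA_n)$ is a basis of $P_t|_Z$, and that

$$
\beta=\det(B/B^\circ)\,\Delta^t(S)\prod_i\Delta_i^{t-d_i}(A_i)\ \ne0
$$

does not depend on these choices. Here $\det(B/B^\circ)$ is the determinant of the matrix expressing $B$ in terms of $B^\circ$ on $Z$. For $n=1$ and $B=(1,\dots,x^t)$, one has $\beta=\pm1$.

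**Theorem 3.** *Let $|p|=|B|$.*

**(a)** *If $t<d$ and $B=\mathrm{Mon}_t$, then $\operatorname{Syl}^p(B,B)=\binom{|B|}p\Delta^s(\mathrm{Mon}_t)$.*

**(b)** *If $d\le t\le\rho-d$, then $\operatorname{Syl}^p(B,B)=0$. If moreover $B$ contains an $f_i$ with $d_i=d$, and $b\in P_{t+1}$, then $\operatorname{Syl}^p((B,b),B;x)$ is a scalar multiple of $f_i$. It is zero when $t<\rho-d$.*

**(c)** *Let $t>\rho-d$. Put $k=\dim P_s$, $\pi=\Delta^t(\mathrm{Mon}_s)$ and $q_i=p_i-D_i+k$. Then $|q|=k$ and*

$$
\operatorname{Syl}^p(B,B)=\binom kq\gamma,\qquad \gamma=\pm\frac{\beta^2\,\pi^{\,n}}{(r_0\cdots r_n)^{t-s}}, \tag{6}
$$

*with a sign independent of $p$. Suppose also that the span of $B$ contains $P_s$. Then for every Bézout identity $g=\sum_ja_jf_j$ with $g\in P_s$, and every $j$,*

$$
\operatorname{Syl}^p\big((B,a_jf_j),B;x\big)=\gamma\left[\binom kq a_jf_j-\binom{k-1}{q-\mathbf e_j}g\right], \tag{7}
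$$

*where $\mathbf e_j$ is the $j$-th unit vector.*

For $n=1$, apply (7) to the Bézout identity for $\operatorname{Sres}_{k-1}$. Pascal's rule then gives the cofactor formula of [4], up to its overall sign. In (b), I do not evaluate the scalar at the single value $t=\rho-d$.

## 4. Three lemmas

Write $F_j=\sum_{l=0}^nF_{jl}x_l$ by assigning each monomial to the first variable that divides it. For $l\ge1$ the form $F_{jl}$ does not involve $x_0$, and $\bar f_j=\sum_{l\ge1}F_{jl}x_l$. Put

$$
W=\det(F_{jl})_{0\le j,l\le n}\in P_\rho,\qquad C_i=\det(F_{jl})_{j\ne i,\ l\ge1}\in P_{\rho-d_i+1}.
$$

Set $x_0=1$, add $x_l$ times column $l$ to column $0$ for each $l\ge1$, and expand along column $0$. This gives

$$
W=\sum_j(-1)^jf_jC_j. \tag{8}
$$

When $r_i\ne0$ and $Q_i$ is reduced, define

$$\lambda_i(g)=\sum_{z\in Z_i}\frac{g(z)}{\operatorname{Jac}_i(z)}.$$

**Lemma 1 (Euler–Jacobi).** *We have $\lambda_i(P_{\rho-d_i})=0$ and $\lambda_i(C_i)=1$.*

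*Proof.* We use Kronecker's argument, which works in every characteristic. Let $z\in Z_i$ and $j\ne i$. The polynomial $f_j-\sum_{l\ge1}F_{jl}\,(x_l-z_l)$ has degree less than $d_j$ and vanishes at $z$. Hence

$$
f_j=\sum_{l\ge1}b_{jl}\,(x_l-z_l)\qquad\text{with }b_{jl}-F_{jl}\in P_{d_j-2}.
$$

Put $b_z=\det(b_{jl})$. Then $b_z-C_i\in P_{\rho-d_i}$ and $b_z(z)=\operatorname{Jac}_i(z)$. At any other $z'\in Z_i$, the matrix $(b_{jl}(z'))$ kills $z'-z$, so $b_z(z')=0$.

Thus the $b_z$ form a basis of $Q_i$, and $\lambda_i(b_z)=1$. Their differences span the hyperplane $\ker\lambda_i$. These differences lie in the image of $P_{\rho-d_i}$, which has dimension $D_i-1$ by (2) and (C2). So that image equals $\ker\lambda_i$. It follows that $\lambda_i(C_i)=\lambda_i(b_z)=1$. ∎

When $\operatorname{Res}\ne0$, define the linear form

$$\mu(g)=\Delta^\rho(g)/\operatorname{Res}\qquad(g\in P_\rho).$$

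It vanishes on $I_\rho$.

**Lemma 2.** *Suppose $\operatorname{Res}\ne0$. Let $i$ be an index with $r_i\ne0$ and $Q_i$ reduced. Then the functional*

$$\mu_i(g):=(-1)^i\lambda_i(g/f_i)=\sum_{z\in Z_i}\frac{g(z)}{J(z)}$$

*agrees with $\mu$ on $P_\rho$.*

*Proof.* The two expressions for $\mu_i$ agree by (4).

We first recall why $\Delta^\rho(W)=\operatorname{Res}$ (compare [15, 18]). By (C1), the integer polynomial $\Delta^\rho(W)$ has no complex zero outside $\operatorname{Res}=0$. So it is a constant times a power of $\operatorname{Res}$. Its degree in $F_0$ is $h_0(\rho-d_0)+1=D_0$, and its value at the monomial system is $1$. This proves the identity, and hence $\mu(W)=1$.

The functional $\mu_i$ kills all multiples of $f_j$ for $j\ne i$. It kills $f_iP_{\rho-d_i}$ by Lemma 1. Thus it vanishes on $I_\rho$. By (8) and Lemma 1, $\mu_i(W)=\lambda_i(C_i)=1$. Since $P_\rho/I_\rho$ is a line, $\mu_i=\mu$ on $P_\rho$. ∎

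For $n=1$, the next lemma is the classical Hankel expression for subresultants. In general it is closely related to Jouanolou's resultant matrices [15, 16, 17].

**Lemma 3.** *Suppose $\operatorname{Res}\ne0$. Let $s+t=\rho$ and $k=h(t)$. For lists $S\subset P_t$ and $T\subset P_s$ of length $k$,*

$$
\varepsilon_k\operatorname{Res}\cdot\det\big(\mu(S_aT_b)\big)=\Delta^t(S)\,\Delta^s(T).
$$

*Proof.* If $k=0$, one of $s,t$ is negative and the other exceeds $\rho$, so both sides equal $\operatorname{Res}$. For $k\ge1$ we must prove

$$
\det\big(\Delta^\rho(S_aT_b)\big)=\varepsilon_k\operatorname{Res}^{k-1}\Delta^t(S)\Delta^s(T).
$$

This is an identity between integer polynomials, so we may work over $\mathbb C$.

Let $U$ be the set of systems with $\operatorname{Res}\ne0$, and fix $F\in U$. Both $\det(\Delta^\rho(S_aT_b))$ and $\Delta^t(S)\Delta^s(T)$ define linear forms on the line

$$\textstyle\bigwedge^k(P_t/I_t)\otimes\bigwedge^k(P_s/I_s).$$

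Both forms are nonzero, the first because the pairing in (C1) is perfect. The ratio of the first to the second is therefore a nonzero number $\theta(F)$, independent of $S$ and $T$.

Choose monomial lists $S,T$ that are bases at $F$. They remain bases near $F$, so $\theta$ is regular near $F$. Thus $\theta$ is a regular function on $U$ without zeros. Since $\operatorname{Res}$ is irreducible, $\theta=\theta_0\operatorname{Res}^\nu$ with $\theta_0\in\mathbb C^*$ and $\nu\in\mathbb Z$.

By (2), $h_0(t-d_0)+h_0(s-d_0)=D_0-k$. Comparing degrees in $F_0$ gives

$$\nu D_0=k(D_0-1)-(D_0-k),$$

so $\nu=k-1$.

Finally, evaluate at the monomial system, with $S,T$ the reduced monomials. There $\Delta^\rho$ extracts the coefficient of $\prod x_i^{d_i-1}$. Passing to the complementary divisor of this monomial reverses lexicographic order. So the matrix has ones on the antidiagonal and zeros elsewhere, and $\theta_0=\varepsilon_k$. ∎

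## 5. Proof of Theorem 1

Let $u_0,\dots,u_n$ be indeterminates and $|u|=\sum u_i$. Define a bilinear form on $P$ by

$$
\langle a,b\rangle=\sum_iu_i\,\mu_i(ab)=\sum_iu_i\sum_{z\in Z_i}\frac{a(z)b(z)}{J(z)}.
$$

For any lists $S,T$ of length $\ell$, the Cauchy–Binet formula gives

$$
\sum_{|p|=\ell}u^p\operatorname{Syl}^p(S,T)=\varepsilon_\ell\operatorname{Res}\cdot\det\big(\langle S_a,T_b\rangle\big). \tag{9}
$$

If $S$ has length $\ell+1$, then

$$
V_S(Y,x)=\sum_a(-1)^{\ell+1-a}V_{S\setminus S_a}(Y)\,S_a(x). \tag{10}
$$

As in Heine's formula for orthogonal polynomials, this yields

$$
\sum_{|p|=\ell}u^p\operatorname{Syl}^p(S,T;x)=\varepsilon_\ell\operatorname{Res}\cdot\det\big(\langle S_a,T_b\rangle\ \big|\ S_a(x)\big). \tag{11}
$$

Now let $S\subset P_t$ and $T\subset P_s$ with $s+t=\rho$. By Lemma 2,

$$\langle S_a,T_b\rangle=|u|\,\mu(S_aT_b).$$

For $\ell=k$, Lemma 3 shows that (9) equals $|u|^k\Delta^t(S)\Delta^s(T)$. Comparing coefficients of $u^p$ proves the first identity. The polynomial identity follows from (10). Formula (5) follows because $\Delta^s(\mathrm{Mon}_s)=1$ for $s<d$.

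The pairing $\mu(ab)$ on $P_t\times P_s$ factors through $P_t/I_t$, so it has rank at most $k$. Hence (9) and (11) vanish when $\ell>k$. ∎

**Remark (the weights are forced).** Suppose weights $\omega:Z\to K$ make the $n+1$ functionals $g\mapsto\sum_{z\in Z_i}\omega(z)g(z)$ agree on $P_\rho$. The common functional kills each $f_jP_{\rho-d_j}$, so it is a multiple of $\mu$. Since $h_i(\rho)=D_i$, the space $P_\rho$ maps onto every $Q_i$. Therefore $\omega$ is a constant multiple of $1/J$. In particular, the point sets $Z_i$ alone determine the weights up to one common factor.

**Remark (the degree bound is sharp).** The polynomial $f_0C_0\in P_{\rho+1}$ satisfies $\mu_0(f_0C_0)=1$ and $\mu_1(f_0C_0)=0$. So the sums of different types already disagree for $\ell=1$ in total degree $\rho+1$.

## 6. Proof of Theorem 2

Let $X(u)$ be the $N\times N$ matrix whose first $k$ rows are $\sum_iu_i[S_a]_i$ and whose remaining rows are those of $\Omega$. Laplace expansion along the first $k$ rows gives

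$$
\det X(u)=\sum_{|p|=k}u^p\sum_{Y\text{ of type }p}\operatorname{sg}(Y)\,V_S(Y)\,\Omega(Z\setminus Y). \tag{12}
$$

We claim that $[g]_i-[g]_0$ lies in the row space of $\Omega$ for all $g\in P_t$ and $i\ge1$. By (C2), write

$$g=g'+\sum_{j\ne i}a_jf_j,\qquad g'\in\operatorname{span}E_i^{\le t},\quad a_j\in P_{t-d_j}.$$

Then $g=g'$ in $Q_i$, and $g=g'+a_0f_0$ in $Q_0$. Hence

$$[g]_i-[g]_0=\big([g']_i-[g']_0\big)-[f_0a_0]_0.$$

The first term is a combination of rows of the second kind. In $Q_0$, the polynomial $a_0$ is a combination of $E_0^{\le t-d_0}$, so the last term is a combination of rows of the first kind. This proves the claim.

Row operations therefore replace the first $k$ rows of $X(u)$ by $|u|\,[S_a]_0$. After a fixed permutation of rows, the matrix is block triangular. Thus

$$
\det X(u)=\pm|u|^k\,V_L(Z_0)\prod_{i\ge1}V_{E_i}(Z_i),\qquad L=\big(S,\ f_0E_0^{\le t-d_0},\ E_0\setminus E_0^{\le t}\big).
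$$

The ratio $V_L(Z_0)/V_{E_0}(Z_0)$ is the determinant of $L$ in the basis $E_0$ of $Q_0$. Up to sign, this is the determinant of $(S,f_0E_0^{\le t-d_0})$ in the basis $E_0^{\le t}$ of $P_t/I_{0,t}$. The form $\Delta_0^t$ is a nonzero alternating form of top degree on that space. So, by (3),

$$
\frac{V_L(Z_0)}{V_{E_0}(Z_0)}=\pm\frac{\Delta_0^t(S,f_0E_0^{\le t-d_0})}{\Delta_0^t(E_0^{\le t})}=\pm\frac{\Delta^t(S)}{\kappa}.
$$

We conclude that

$$\det X(u)=\pm\kappa^{-1}|u|^k\,\Delta^t(S)\prod_{i=0}^nV_{E_i}(Z_i).$$

Comparing coefficients with (12) proves the theorem. The polynomial version follows from (10). ∎

## 7. Proof of Theorem 3

Put $\ell=|B|$ and

$$\Gamma(u)=\varepsilon_\ell\operatorname{Res}\cdot\det\big(\langle B_a,B_b\rangle\big).$$

By (9), this is the generating polynomial of the sums $\operatorname{Syl}^p(B,B)$. Since $n\ge1$, we have $\rho\ge2d-2$.

### Parts (a) and (b)

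In (a) we have $t\le s$, so $\mathrm{Mon}_t\subset P_s$. Apply Theorem 1 with $s$ and $t$ interchanged.

In (b), choose $i$ with $d_i=d$. Then $f_i$ is a nonzero element of $P_t|_Z$. By Lemma 2, $\langle f_i,b\rangle=|u|\,\mu(f_ib)=0$ for all $b\in P_{\rho-d}$. Hence $\Gamma=0$.

If $f_i$ belongs to $B$, its row in (11) is $(0,\dots,0,f_i(x))$, so the determinant is a multiple of $f_i$ by a factor free of $x$. If also $t+1\le\rho-d$, its column in (11) is zero. This proves (b).

### Part (c)

Here $-1\le s<d$ and $s\le t$. By (2), $h(t)=k$ and $|A_i|=D_i-k$.

**Step 1: $B^\circ$ is a basis.** Every element of $P_t$ is a combination of $S$ plus $\sum f_ia_i$ with $a_i\in P_{t-d_i}$. The function $f_ia_i$ on $Z$ is supported on $Z_i$, and it depends only on $a_i$ modulo $I_{i,t-d_i}$. So $B^\circ$ spans $P_t|_Z$.

Suppose $v+\sum f_ia_i$ vanishes on $Z$, with $v\in\operatorname{span}S$ and $a_i\in\operatorname{span}A_i$. Multiply by any $w\in P_s$ and apply $\mu_0$. By Lemma 2, $\mu(vw)=0$. By (C1), $v\in I_t$, so $v=0$. Then $a_i$ vanishes on $Z_i$, and $a_i=0$ by (C2).

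Thus $B^\circ$ is a basis. In particular,

$$\ell=k+\sum_i(D_i-k)=N-nk,$$

and $|q|=k$.

A different choice of $S$ and the $A_i$ changes $B^\circ|_Z$ by a block triangular matrix. It multiplies $\Delta^t(S)\prod_i\Delta_i^{t-d_i}(A_i)$ by the determinant of that matrix. So $\beta$ is well defined.

Formula (6) is equivalent to

$$
\Gamma(u)=\gamma\,|u|^k\prod_iu_i^{D_i-k}, \tag{13}
$$

which we prove in the next three steps.

**Step 2: the case $\pi=0$.** If $g=\sum a_jf_j\in P_s$, then $a_jf_j$ equals $g$ on $Z_j$ and vanishes on the rest of $Z$. Lemma 2 gives

$$
\langle a_jf_j,b\rangle=u_j\,\mu(gb),\qquad\langle g,b\rangle=|u|\,\mu(gb)\qquad(b\in P_t). \tag{14}
$$

If $\pi=0$, the list $\mathrm{Mon}_s$ is dependent in $P_t/I_t$. So there is such a $g\ne0$ with all $a_jf_j\in P_t$. Since $s<d$, the space $P_s$ embeds in $Q_0$, so $g$ does not vanish identically on $Z_0$.

Over $K(u)$, the polynomial $u_1a_0f_0-u_0a_1f_1$ is therefore nonzero on $Z$. By (14) it is orthogonal to $P_t$. Hence $\Gamma=0$, and (13) holds.

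**Step 3: block diagonalization when $\pi\ne0$.** A change of $B$ multiplies both sides of (13) by the square of its determinant. So we may take $B=B^\circ$ with $S=\mathrm{Mon}_s$. Put $\delta_i=\Delta_i^{t-d_i}(A_i)$, so that $\beta=\pi\prod\delta_i$.

The blocks $f_iA_i$ and $f_jA_j$ are orthogonal for $i\ne j$, because their supports are disjoint. The block $\mathrm{Mon}_s$ is orthogonal to each $f_iA_i$ by Lemma 2, because the products lie in $I_\rho$.

By Lemmas 2 and 3, the Gram determinant of $\mathrm{Mon}_s$ is $\varepsilon_k|u|^k\pi/\operatorname{Res}$. Consequently

$$
\Gamma(u)=\pm\pi\,|u|^k\prod_iu_i^{D_i-k}\,G_i,\qquad G_i=\det\big(\lambda_i(f_iaa')\big)_{a,a'\in A_i}.
$$

So (13) follows once we show

$$
G_i=\pm\,\pi\,\delta_i^2\big/r_i^{\,t-s}. \tag{15}
$$

**Step 4: proof of (15).** Put $c=t-s$. If $c=0$, then $t<d$, the list $A_i$ is empty, and $\pi=1$. In that case (15) is trivial.

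Let $c\ge1$. Consider the auxiliary system obtained by replacing $F_i$ with $x_0^c$, and mark its invariants with a tilde. It has the same $r_i$, $Q_i$ and $\lambda_i$ as the original system, and

$$\tilde f_i=1,\qquad\widetilde{\operatorname{Res}}=\pm r_i^{\,c}\ne0,\qquad\tilde\rho=t+(t-d_i).$$

By Lemma 2, $\tilde\mu=(-1)^i\lambda_i$ on $P_{\tilde\rho}$. Apply Lemma 3 to the lists $f_iA_i\subset P_t$ and $A_i\subset P_{t-d_i}$. They have the required length, since $\tilde h(t-d_i)=h_i(t-d_i)-h_i(s-d_i)$ and $s-d_i<0$. We obtain

$$
r_i^{\,c}\,G_i=\pm\tilde\Delta^t(f_iA_i)\,\tilde\Delta^{t-d_i}(A_i).
$$

Now use (3) with $G=(F_j)_{j\ne i}$. Taking $H=x_0^c$ in degree $t-d_i$ gives $\tilde\Delta^{t-d_i}(A_i)=\pm\delta_i$, because $t-d_i-c<0$.

In degree $t$, note that $\Delta_i^s(\mathrm{Mon}_s)=\pm1$, and that multiplication by $x_0^c$ is the inclusion $P_s\subset P_t$. Taking first $H=x_0^c$ and then $H=F_i$ gives

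$$
\tilde\Delta^t(f_iA_i)=\pm\Delta_i^t(f_iA_i,\mathrm{Mon}_s)=\pm\Delta^t(\mathrm{Mon}_s)\,\Delta_i^{t-d_i}(A_i)=\pm\pi\delta_i.
$$

This proves (15), and hence (13) and (6).

**Step 5: the cofactor formula.** For $b\in P$, put

$$\Phi(b)=\sum_pu^p\operatorname{Syl}^p((B,b),B;x),$$

and extend $\Phi$ linearly over $K[u]$. By (11), $\Phi$ vanishes on the span of $B$. Also by (11), $\Phi(b)=\Gamma(u)\,b$ whenever $b$ is orthogonal to $B$.

By (14), the polynomial $\psi=|u|\,a_jf_j-u_jg$ is orthogonal to $B$. Since $g$ lies in the span of $B$,

$$|u|\,\Phi(a_jf_j)=\Phi(\psi)=\Gamma(u)\,\psi.$$

Using (13), we get

$$
\Phi(a_jf_j)=\gamma\,\big(|u|^ka_jf_j-u_j|u|^{k-1}g\big)\prod_iu_i^{D_i-k}.
$$

When $k=0$ we have $g=0$, and the second term is absent. Comparing coefficients of $u^p$ proves (7). ∎
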